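\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\expe{{\rm e}}
\def\iunit{{\rm i}}
\def\intd{{\rm d}}
\def\bigO{{\mathcal O}}
\def\E{{\rm E}}
\def\qPI{q{\rm P}_{\rm I}}
\DeclareMathOperator*{\Res}{Res}

\title[Exact resummation for $\qPI$]{Exact resummation for the first $q$-Painlev\'e equation:
Stokes multiplier, uniqueness and connection formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The first $q$-Painlev\'e equation has a power series solution whose coefficients grow like $q^{-\binom n2}$. We resum it exactly. An explicit Fredholm determinant maps the solutions of the linear $q$-Euler equation bijectively onto the solutions of the nonlinear equation that have this expansion. Each of the three $q$-Laplace transforms therefore produces an exact solution.

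We deduce that the Stokes multiplier is $(q;q)_\infty^{-2}$, as conjectured by Joshi and Olde Daalhuis, and that the Gaussian resummation is the only solution that tends to $1$ in an explicit region. We also solve the connection problem between $0$ and $\infty$ for this family. The free parameter of the discrete $q$-Laplace transform turns out to fix the exponents at infinity. The main theorems hold for a hierarchy of equations with one member of each integer $q$-Gevrey order.
\end{abstract}
\maketitle

\section{Introduction and Summary}
The divergent series solutions of the first Painlev\'e differential equation are well understood. Their Borel sums are the tritronqu\'ee solutions, each of these is determined by its behaviour in a large sector, and the Stokes multiplier is known in closed form. See, for example, \cite{Kapaev}.

For $q$-difference equations, with $0<q<1$, even the choice of the sum is an issue. Let
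\[
 \E_q(t)=\exp\left(\frac{\ln^2(t/\sqrt q)}{2\ln q}\right),\quad
 \theta_q(t)=\sum_{n\in\mathbb Z}q^{\binom n2}t^n,\quad C_q=\frac1{\sqrt{-2\pi\ln q}}.
\]
The Gaussian, theta and discrete $q$-Laplace transforms,
\begin{equation}\label{Laplace}
\begin{gathered}
 (\mathcal L_{q,E}B)(z)=C_q\int_0^\infty B(t)\E_q(t/z)\frac{\intd t}t,\qquad
 (\mathcal L_{q,\theta}B)(z)=\frac{-1}{\ln q}\int_0^\infty\frac{B(t)}{\theta_q(t/z)}\frac{\intd t}t,\\
 (\mathcal L_{q,\lambda}B)(z)=\sum_{n\in\mathbb Z}\frac{B(q^n\lambda)}{\theta_q(q^n\lambda/z)},
\end{gathered}
\end{equation}
all send $t^n$ to $q^{-\binom n2}z^n$, but they assign different sums to a divergent series. Meikle and Olde Daalhuis \cite{MOD1,MOD2}, extending \cite{DVZ}, computed the differences for ${}_2\phi_0$ and for second-order linear equations. In \cite{MOD1} they ask whether one of the resummations is the best, they point out that the classical uniqueness property fails, and they ask whether the parameter $\lambda$ can be tied to the equation being solved.

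We answer these questions for a nonlinear equation, the first $q$-Painlev\'e equation
\begin{equation}\label{qPI}
 \qPI:\qquad v(z)=1-z\,v(qz)v(z)^2v(z/q).
\end{equation}
This is the form used in \cite{JOD}, with $z$ replaced by $-z$. The usual form $w(qz)w(z)^2w(z/q)=w(z)-z$ is obtained via $w(z)=zv(-z^3;q^3)$. At no extra cost we can treat the hierarchy
\begin{equation}\label{Pk}
 v(z)=1-z\prod_{j=-k}^kv(q^jz)^{k+1-|j|},\qquad k=1,2,3,\ldots,
\end{equation}
which starts with \eqref{qPI}. Equation \eqref{Pk} has a unique formal solution $\hat v(z)=\sum_{n\ge0}c_n(-z)^n$.

True solutions of $\qPI$ with this expansion are Joshi's quicksilver solutions \cite{Joshi}; see \cite{Holroyd} for recent local results on $q{\rm P}_{\rm II}$. Joshi and Olde Daalhuis \cite{JOD} studied their Stokes phenomenon. They found numerically that the Stokes multiplier $\lim_{n\to\infty}q^{\binom n2}c_n$ appears to equal
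\begin{equation}\label{K0}
 K_0=\frac1{(q;q)_\infty^2},
\end{equation}
and they posed the proof as an open problem. A basic difficulty is that nonlinear operations take us outside the range of \eqref{Laplace}. Already the square of the $q$-Euler series needs two levels of summation \cite[\S7.2]{RSZ}, \cite{DZ}.

Our approach is to apply \eqref{Laplace} only to the $q$-Euler series, which we discuss in Section \ref{S:Euler}. In Section \ref{S:resum}, we write down a Fredholm determinant that converts any solution of the $q$-Euler equation into a solution of \eqref{Pk}. Every solution with expansion $\hat v$ arises exactly once. Normal forms for first-order nonlinear $q$-difference equations were studied by Menous \cite{Menous}; the feature here is that the linearising map is explicit and global. We then show that the Gaussian transform gives the only solution that tends to $1$ in a certain region with spiral boundaries. It is therefore the $q$-analogue of a tritronqu\'ee solution. The idea of gaining uniqueness from the whole Riemann surface of the logarithm goes back to the linear theory of Zhang \cite{Zhang}.

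In Section \ref{S:Stokes}, we prove the conjecture of \cite{JOD}. The Stokes multiplier is \eqref{K0} for every $k$. In Section \ref{S:connection}, we re-expand the determinant as a convergent series that displays its behaviour at infinity. Connection problems have been solved for $q{\rm P}_{\rm VI}$ by isomonodromy \cite{Mano,Roffelsen}, and a Fredholm determinant for that equation is given in \cite{DR}. We know of no earlier connection formula for $\qPI$. Section \ref{S:qPI} specialises to $\qPI$, where $\lambda$ determines the power law of the solution at infinity. Solutions that do not have the expansion $\hat v$ are not considered in this paper.

No Lax pair is needed. We expand one Hankel determinant in several ways and let its size tend to infinity. The proofs of the theorems are collected in the Appendix.

\section{The $q$-Euler Equation}\label{S:Euler}
Throughout, $0<q<1$, $r=k+1$ and $Q=q^k$. We write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and $(a,b;q)_n=(a;q)_n(b;q)_n$, and we recall that
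\begin{equation}\label{thetaprop}
\begin{gathered}
 \theta_q(t)=(q,-t,-q/t;q)_\infty=\theta_q(q/t)=t\theta_q(qt),\\
 \E_q(q^st)=t^sq^{\binom s2}\E_q(t),\qquad s\in\mathbb C.
\end{gathered}
\end{equation}
For a partition $\mu$, we denote its size by $|\mu|$ and its conjugate by $\mu'$. The box $(i,j)\in\mu$ has hook length $h_{ij}=\mu_i+\mu_j'-i-j+1$. For sets of complex numbers, we put
\[
 R(X,Y)=\prod_{x\in X,\,y\in Y}(x-y),\qquad \Pi(X,Y)=\prod_{x\in X,\,y\in Y}\left(1-\frac xy\right).
\]

The $q$-Euler equation of order $k$ and its formal solution are
\begin{equation}\label{Euler}
 f(z)=1-zf(z/Q),\qquad \hat f(z)=\sum_{n=0}^\infty Q^{-\binom n2}(-z)^n.
\end{equation}
Since $(\mathcal L_{Q,e}\,tB)(z)=z(\mathcal L_{Q,e}B)(z/Q)$, three solutions are
\begin{equation}\label{fe}
 f_e=\mathcal L_{Q,e}\left(\frac1{1+t}\right),\qquad e=E,\theta,\lambda.
\end{equation}
The function $f_E$ is entire in $\ln z$. The other two have poles, which we always avoid. The residue at $t=-1$ gives
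\begin{equation}\label{EulerStokes}
 f_E(z\expe^{2\pi\iunit})-f_E(z)=-2\pi\iunit C_Q\E_Q(Qz\expe^{\pi\iunit}).
\end{equation}

We will often fix $z\ne0$ and work on the \emph{spiral} $z_n=q^nz$, $n\in\mathbb Z$. There \eqref{Euler} is the recurrence $f_n=1-z_nf_{n-k}$, in which $f_0,\ldots,f_{k-1}$ are free. The recurrence is contracting forwards for large positive $n$, and backwards for large negative $n$. Hence, every solution is bounded and satisfies
\begin{equation}\label{fdecay}
 f_n=1+\bigO(q^n),\qquad f_{-n}=\bigO(q^n),\qquad n\to+\infty.
\end{equation}
Iterating \eqref{Euler} shows that $f(z_n)\sim\hat f(z_n)$ as $n\to+\infty$. The following lemma attaches to $f$ the data that will appear at infinity.

\begin{lemma}\label{lemF}
Let $f$ solve \eqref{Euler} on the spiral through $z$. There is a meromorphic function $F$ on $\mathbb C^*$ with
\begin{equation}\label{F}
 F(y)=\begin{cases}\sum_{n\in\mathbb Z}f_ny^{-n},&1<|y|<1/q,\\[2pt]
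 \sum_{n\in\mathbb Z}(f_n-1)y^{-n},&q<|y|<1,\end{cases}
 \qquad F(qy)=-zy^{-k}F(y).
\end{equation}
Its poles are the points of $q^{\mathbb Z}$. They are simple, and
\begin{equation}\label{Fres}
 \Res_{y=q^\ell}F(y)=(-qz)^\ell q^{-k\binom\ell2}.
\end{equation}
Its zeros, repeated according to multiplicity, can be listed as $y_i$, $i\in\mathbb Z$, such that
\begin{equation}\label{yi}
 |y_{i+1}|\le|y_i|,\qquad y_{i+r}=qy_i,\qquad y_0y_{-1}\cdots y_{1-r}=(-1)^rz,
\end{equation}
and then
\begin{equation}\label{Fprod}
 F(y)={\rm const}\cdot\frac{\prod_{i\le0}(1-y/y_i)\prod_{i>0}(1-y_i/y)}{(y,q/y;q)_\infty}.
\end{equation}
Moving the base point from $z$ to $z_n$ replaces $F(y)$ by $y^nF(y)$, and $y_i$ by $y_{i+n}$.
\end{lemma}
\begin{proof}
By \eqref{fdecay}, the series $G(y)=\sum_{n<0}f_ny^{-n}+\sum_{n\ge0}(f_n-1)y^{-n}$ converges for $q<|y|<1/q$. Both series in \eqref{F} equal $G(y)+y/(y-1)$. The recurrence is equivalent to the functional equation, which continues $F$ to $\mathbb C^*$ and gives \eqref{Fres}.

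The function $\theta_q(-y)F(y)$ is holomorphic on $\mathbb C^*$, and $y\mapsto qy$ multiplies it by $zy^{-r}$. By the argument principle, it has $r$ zeros modulo $q^{\mathbb Z}$. List the zeros so that the first two conditions in \eqref{yi} hold. Dividing $F$ by the fraction in \eqref{Fprod} leaves a holomorphic function on $\mathbb C^*$, which $y\mapsto qy$ multiplies by the constant $(-1)^rz/(y_0\cdots y_{1-r})$. Such a function is a monomial, so this constant is a power of $q$. A shift of the index makes it $1$. The last statement is immediate.
\end{proof}

\section{Exact Resummation}\label{S:resum}
The substitution
\begin{equation}\label{vtau}
 v(z)=\frac{\tau(qz)\tau(z/q)}{\tau(z)^2}
\end{equation}
makes the product in \eqref{Pk} telescope. Away from the zeros of $\tau$, equation \eqref{Pk} becomes
\begin{equation}\label{bilinear}
 \tau(qz)\tau(z/q)=\tau(z)^2-z\,\tau(q^rz)\tau(q^{-r}z).
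\end{equation}
For $\alpha,\beta\in\mathbb N_0$, define the numbers $g_{\alpha\beta j}$ by
\[
 \frac{(y;q)_\infty^2}{(1-q^\alpha y)(1-q^\beta y)}=\sum_{j=0}^\infty g_{\alpha\beta j}y^j.
\]
To a solution $f$ of \eqref{Euler}, we attach the matrix
\begin{equation}\label{M}
 M_{\alpha\beta}(z)=\frac{(-qz)^\alpha q^{(k+2)\binom{\alpha+1}2}}{(q;q)_\alpha^2\,(q;q)_\infty^2}
 \sum_{j=0}^\infty g_{\alpha\beta j}\left(f(q^{j+1}z)-1\right)
\end{equation}
and its Fredholm determinant
\begin{equation}\label{tau}
 \tau(z)=\det(I+M(z))=\sum_{J\subset\mathbb N_0\ {\rm finite}}\det\left(M_{\alpha\beta}(z)\right)_{\alpha,\beta\in J}.
\end{equation}

\begin{theorem}\label{thmResum}
Let $f$ solve \eqref{Euler} on the spiral through $z$. Then \eqref{tau} converges absolutely and satisfies \eqref{bilinear} on the whole spiral. As $n\to+\infty$, we have $\tau(z_n)\to1$, and the solution \eqref{vtau} of \eqref{Pk} has the asymptotic expansion $v(z_n)\sim\hat v(z_n)$.

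Conversely, any bounded sequence that satisfies \eqref{Pk} at $z_n$ for all large $n$ is given, for all large $n$, by \eqref{vtau} and \eqref{tau} with exactly one $f$.
\end{theorem}

Taking $f=f_e$, we obtain three exact resummations $v_E$, $v_\theta$, $v_\lambda$ of $\hat v$. Their asymptotic expansions do not distinguish between them. To do so, we use the following region of the Riemann surface of the logarithm:
\begin{equation}\label{Omega}
 \Omega=\left\{z:\ |\arg z|\le-\ln\bigl|z\sqrt Q\bigr|\right\}.
\end{equation}
Note that $q\Omega\subset\Omega$, and that $\Omega$ contains the tip of every sector.

\begin{theorem}\label{thmUnique}
The solution $v_E$ is meromorphic on the whole Riemann surface of the logarithm, and $v_E(z)\sim\hat v(z)$ as $z\to0$ in every sector of finite opening. It is holomorphic for small $z\in\Omega$, and $v_E(z)\to1$ uniformly as $|z|\to0$ in $\Omega$.

Any solution of \eqref{Pk} that is holomorphic for small $z\in\Omega$, and tends to $1$ uniformly as $|z|\to0$ in $\Omega$, coincides with $v_E$.
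\end{theorem}

The second statement does not mention any transform, so the equation itself selects the Gaussian kernel. The region cannot be made much smaller. If the bound on $|\arg z|$ is lowered by a constant larger than $\pi$, then $f_E(z)+c\,\E_Q(Qz\expe^{\pi\iunit})$ tends to $1$ there for every $c$, and uniqueness fails.

\section{The Stokes Multiplier}\label{S:Stokes}
\begin{theorem}\label{thmStokes}
For every $k\ge1$, with $K_0$ given by \eqref{K0}, we have
\begin{equation}\label{late}
 q^{k\binom n2}c_n=K_0+\bigO\bigl(nq^{n/2}\bigr),\qquad n\to\infty,
\end{equation}
and, as $z\to0$ with $\arg z$ bounded,
\begin{equation}\label{vStokes}
 v_E(z\expe^{2\pi\iunit})-v_E(z)\sim-2\pi\iunit K_0C_Q\E_Q(Qz\expe^{\pi\iunit}).
\end{equation}
Moreover, $\hat v$ is obtained from \eqref{vtau} with the formal series
\begin{equation}\label{tauhat}
 \hat\tau(z)=\sum_\mu(-z)^{|\mu|}\prod_{(i,j)\in\mu}\frac{q^{h_{ij}-r(j-i)}}{(1-q^{h_{ij}})^2},
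\end{equation}
in which $\mu$ runs over all partitions.
\end{theorem}

The case $k=1$ of \eqref{late} is the conjecture of \cite{JOD}. It is shown there that $q^{\binom n2}c_n$ is a polynomial in $q$ with non-negative coefficients. By Vitali's theorem, the limit is therefore $K_0$ for all complex $q$ with $|q|<1$. Substituting \eqref{EulerStokes} into \eqref{M} gives the nonlinear Stokes phenomenon exactly, and \eqref{vStokes} is its leading term.

Series \eqref{tauhat} is known in another setting. Up to normalisation, it is the topological string partition function of a local curve \cite{BP,CGMPS}. It is a hypergeometric tau function in the sense of \cite{OS}, and $q$-difference Toda equations for sums of this kind appear in \cite{Takasaki}. We therefore claim no novelty for the formal identity \eqref{bilinear} for $\hat\tau$, although we include a proof. It explains the value of $K_0$, since the one-row partition $\mu=(n)$ contributes $q^{-k\binom n2}(-qz)^n/(q;q)_n^2$.

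\section{Connection Relations}\label{S:connection}
Suppose that the zeros $y_i$ in Lemma \ref{lemF} are simple. By \cite[I, (1.7)]{Macdonald}, each partition $\mu$ splits them into two complementary sets,
\[
 X_\mu=\{y_{i-\mu_i}:i\ge1\},\qquad Y_\mu=\{y_{\mu_j'-j+1}:j\ge1\}.
\]

\begin{theorem}\label{thmConnection}
Let $f$ solve \eqref{Euler} on the spiral through $z$, and assume that the zeros of $F$ are simple. Then the determinant \eqref{tau} has the absolutely convergent expansion
\begin{equation}\label{connection}
 \tau(z)=\prod_{n=1}^\infty(1-q^n)^n\sum_\mu Z_\mu(z),\qquad
 Z_\mu(z)=\frac{\prod_{y\in Y_\mu}(q/y;q)_\infty}{\Pi(X_\mu,Y_\mu)\prod_{x\in X_\mu}(x;q)_\infty}.
\end{equation}
\end{theorem}

\begin{corollary}\label{corInfinity}
If the moduli $|y_i|$ are distinct, then there is a $\rho\in(0,1)$ such that, as $n\to-\infty$,
\begin{equation}\label{vinfinity}
 v(z_n)=\frac{\omega_{n+1}}{\omega_n}\left(1+\bigO(\rho^{|n|})\right),\qquad
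 \omega_n=\theta_q(-y_n)\frac{\prod_{j<n}(1-y_n/y_j)}{\prod_{i>n}(1-y_i/y_n)}.
\end{equation}
\end{corollary}

Thus the divergent sum over partitions \eqref{tauhat} is resummed by a convergent one. The latter has the shape of the Fourier sums of Nekrasov functions that were proposed in \cite{BGM} as generic solutions of $q$-Toda equations; see \cite{BS} for the Painlev\'e cases. Those solutions contain $2k$ free parameters. What is new in Theorem \ref{thmConnection} is that it identifies the $k$-parameter family with expansion $\hat v$ at the other end of the spiral, together with the normalising constant of $\tau$.

\section{Application: the first $q$-Painlev\'e equation}\label{S:qPI}
For $k=1$, the zeros of $F$ can be read off from the discrete $q$-Laplace transform.

\begin{theorem}\label{thmqPI}
Take $k=1$ and fix $z\ne0$.

{\rm(i)} The solutions of $\qPI$ on the spiral through $z$ that are bounded as $n\to+\infty$ are precisely the $v_\lambda$ with $-\lambda,-z/\lambda\notin q^{\mathbb Z}$. The parameter is unique up to $\lambda\mapsto q\lambda$ and $\lambda\mapsto z/\lambda$, so we can arrange that $\sigma=\lambda^2/z$ satisfies $q\le|\sigma|\le1$.

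{\rm(ii)} If $q<|\sigma|<1$, then, as $m\to+\infty$,
\begin{equation}\label{qPIinfinity}
\begin{gathered}
 v_\lambda(q^{-2m}z)\sim\Lambda\left(\frac q\sigma\right)^m,\qquad
 v_\lambda(q^{-2m-1}z)\sim\frac{\lambda}{z\Lambda}\,\sigma^m,\\
 \Lambda=\frac{\theta_q(\lambda/z)\,(q/\sigma;q)_\infty^2}{\theta_q(\lambda)\,(\sigma;q)_\infty^2}.
\end{gathered}
\end{equation}

{\rm(iii)} Let $z>0$. If $\sqrt{qz}<\lambda<\sqrt z$, then $0<v_\lambda<1$ on the whole spiral. Each of $v_E$ and $v_\theta$ agrees on the spiral with $v_\lambda$ for exactly one $\lambda$ in this interval. In particular, $v_E$ and $v_\theta$ have no zeros or poles on the positive real axis.
\end{theorem}

For ${}_2\phi_0$, the choice of resummation affects only the $q$-periodic multipliers at infinity \cite[Theorem 6.1]{MOD1}. For $\qPI$ it changes the exponents, and $\lambda$ can be recovered from them and from the leading coefficients in \eqref{qPIinfinity}. The values of $\lambda$ in (iii) are governed by the universal functions $P_q^{(c)}$ and $P_q^{(d)}$ of \cite{MOD1}. The case $(a,b)=(q,0)$ of \cite[\S4]{MOD1} reads
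\[
 f_\theta(z)-f_E(z)=\frac{P_q^{(c)}(z)}{\theta_q(-qz)},\qquad
 f_\theta(z)-f_\lambda(z)=\frac{P_q^{(d)}(z;\lambda)}{\theta_q(-qz)}.
\]
Hence, for $z\notin q^{\mathbb Z}$, the parameter of $v_\theta$ solves $P_q^{(d)}(z;\lambda)=0$, and that of $v_E$ solves $P_q^{(d)}(z;\lambda)=P_q^{(c)}(z)$.

\appendix
\section{Hankel Determinants}
Let $W(y)$ be holomorphic for large finite $y$, and let $S$ be a set of $N$ simple poles of $W$, with Vandermonde determinant $\Delta(S)$. Integrating over a large circle, we define
\begin{equation}\label{H}
 \mathcal H(W,S)=\frac{\det\left(\frac1{2\pi\iunit}\oint y^{i+j}W(y)\,\intd y\right)_{0\le i,j<N}}{\Delta(S)^2\prod_{s\in S}\Res_{y=s}W(y)}.
\end{equation}
This quotient does not change when $W$ is multiplied by a constant, or when $W(y)$ and $S$ are replaced by $W(ay)$ and $S/a$. The next lemma is a form of the exchange identity for Sylvester sums \cite{KSV}; compare also Day's formula \cite{Day}.

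\begin{lemma}\label{lemExchange}
Let $S$, $S'$, $B$ be disjoint finite subsets of $\mathbb C^*$ with $|S'|=p\le|B|$, and let $W(y)=R(y,B)/R(y,S\cup S')$. Then
\begin{equation}\label{exchange}
 \mathcal H(W,S)=\sum_{\substack{X\sqcup Y=B\\|X|=p}}\frac{\Pi(S',S)\,\Pi(S',Y)}{\Pi(X,S)\,\Pi(X,Y)}.
\end{equation}
\end{lemma}
\begin{proof}
For finite sets $C\subset D$ and any function $\phi$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
 \det\Biggl(\sum_{c\in C}\frac{c^{i+j}\phi(c)}{R(c,D\setminus c)}\Biggr)_{0\le i,j<n}
 =(-1)^{\binom n2}\sum_{X\subset C,\,|X|=n}\frac{\prod_{x\in X}\phi(x)}{R(X,D\setminus X)}.
\end{equation}
Put $A=S\cup S'$ and $U=A\cup B$. We evaluate \eqref{H} by residues, use \eqref{CB} with $C=D=A$ and $\phi(c)=R(c,B)$, and label the terms by the complementary subsets of $A$. The result is
\[
 \mathcal H(W,S)=R(S',S)R(S',B)\sum_{X\subset A,\,|X|=p}\frac1{R(X,U\setminus X)}.
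\]
For $0\le j\le2p-2$, the residues of $y^j/R(y,U)$ add up to zero, because $|U|\ge2p$. Hence, when $D=U$, $\phi=1$ and $n=p$, the matrices in \eqref{CB} for $C=A$ and $C=B$ are negatives of each other. We may therefore replace $X\subset A$ by $X\subset B$ at the cost of a factor $(-1)^p$. Since $R(S',X)=(-1)^pR(X,S')$, the terms become $R(S',S)R(S',Y)/(R(X,S)R(X,Y))$. Finally, $|X|=|S'|$ allows us to replace $R$ by $\Pi$.
\end{proof}

\section{Proofs}
With $F$ as in Lemma \ref{lemF}, we put
\begin{equation}\label{tauN}
\begin{gathered}
 W_N(y)=(q^Ny;q)_\infty F(y),\qquad S_N=\{1,q^{-1},\ldots,q^{1-N}\},\\
 \tau_N(z)=\mathcal H(W_N,S_N).
\end{gathered}
\end{equation}
The poles of $W_N$ in $\mathbb C^*$ are the points $q^\ell$, $\ell>-N$. By the last statement of the lemma, $\tau_N(z_n)=\mathcal H(y^nW_N,S_N)$.

\begin{proof}[Proof for Theorem \ref{thmResum}]
\emph{Step 1: a bilinear equation for $\tau_N$.} By \eqref{F}, $W_N(q^{1-N}x)$ is a constant multiple of $x^{k(N-1)}W_1(x)$. The invariance of \eqref{H} and the residues \eqref{Fres} give
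\begin{equation}\label{DG}
 \tau_N(z_n)=\frac{D_N(m)}{G_N(m)},\qquad m=n+k(N-1)+1,
\end{equation}
in which
\begin{align*}
 D_N(m)&=\det(u_{m+i+j})_{0\le i,j<N},& u_m&=\frac1{2\pi\iunit}\oint\frac{x^{m-1}W_1(x)}{(q;q)_\infty}\intd x,\\
 G_N(m)&=\Delta(1,q,\ldots,q^{N-1})^2\prod_{\ell=0}^{N-1}w_\ell q^{m\ell},& w_\ell&=\frac{(-z)^\ell q^{-k\binom\ell2}}{(q;q)_\ell}.
\end{align*}
For any sequence $u_m$, the Desnanot--Jacobi identity states that
\[
 D_N(m-1)D_N(m+1)-D_N(m)^2=D_{N+1}(m-1)D_{N-1}(m+1).
\]
We have $G_N(m-1)G_N(m+1)=G_N(m)^2$ and
\[
 \frac{G_{N+1}(m)}{G_N(m)}=(-z)^Nq^{mN+(2-k)\binom N2}(q;q)_N.
\]
Consequently,
\[
 \frac{G_{N+1}(m-1)G_{N-1}(m+1)}{G_N(m)^2}=-z(1-q^N)q^{m-1-k(N-1)}.
\]
Taking $m=k(N-1)+1$, we obtain
\begin{equation}\label{bilinearN}
 \tau_N(qz)\tau_N(z/q)-\tau_N(z)^2=-z(1-q^N)\,\tau_{N+1}(q^{-r}z)\,\tau_{N-1}(q^rz).
\end{equation}

\emph{Step 2: the limit $N\to\infty$.} The Lagrange polynomials for the nodes $S_N$ are
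\[
 L_\alpha(y)=\frac{(y;q)_N}{(1-q^\alpha y)\,l_\alpha},\qquad
 l_\alpha=(-1)^\alpha q^{-\binom{\alpha+1}2}(q;q)_\alpha(q;q)_{N-1-\alpha},
\]
with $0\le\alpha<N$. Changing from the monomials to this basis absorbs the factor $\Delta(S_N)^2$ in \eqref{H}. We then shrink the contour to $|y|=\sqrt q$, which crosses exactly the poles in $S_N$. This gives
\[
 \tau_N(z)=\det\left(\delta_{\alpha\beta}+\frac1{2\pi\iunit\,b_\alpha}\oint_{|y|=\sqrt q}L_\alpha L_\beta W_N\,\intd y\right)_{0\le\alpha,\beta<N},
\]
where $b_\alpha=(q^{N-\alpha};q)_\infty(-qz)^{-\alpha}q^{-k\binom{\alpha+1}2}$ is the residue of $W_N$ at $q^{-\alpha}$. Multiplying the $(\alpha,\beta)$ entry by $l_\beta/l_\alpha$ does not affect the determinant. Hence, $\tau_N(z)=\det(I+M^{(N)})$ with
\[
 M^{(N)}_{\alpha\beta}=\frac{(-qz)^\alpha q^{(k+2)\binom{\alpha+1}2}}{(q;q)_\alpha^2(q;q)_{N-1-\alpha}(q;q)_\infty}
 \oint_{|y|=\sqrt q}\frac{(y;q)_N(y;q)_\infty F(y)}{(1-q^\alpha y)(1-q^\beta y)}\frac{\intd y}{2\pi\iunit}.
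\]
The second series in \eqref{F} shows that $M^{(N)}_{\alpha\beta}\to M_{\alpha\beta}(z)$. The integrand is bounded uniformly in $\alpha$, $\beta$ and $N$. The entries in row $\alpha$ are therefore at most $\varepsilon_\alpha=C^{\alpha+1}q^{\alpha^2}$ in modulus, for some $C$. The principal minor indexed by $J$ is at most $|J|!\prod_{\alpha\in J}\varepsilon_\alpha\le\prod_{\alpha\in J}(\alpha+1)\varepsilon_\alpha$, and these bounds have the finite sum $\prod_\alpha(1+(\alpha+1)\varepsilon_\alpha)$. Thus \eqref{tau} converges absolutely, and $\tau_N(z)\to\tau(z)$ by dominated convergence. The base point was arbitrary, so \eqref{bilinearN} gives \eqref{bilinear} on the whole spiral.

\emph{Step 3: dependence on $f$.} Put $\varphi_j=f(q^jz)-1$ and $\varphi=(\varphi_0,\ldots,\varphi_{k-1})$. The shift $z\mapsto qz$ acts on $(z,\varphi)\in\mathbb C^{k+1}$ as
\[
 \Phi(z,\varphi)=\bigl(qz,\varphi_1,\ldots,\varphi_{k-1},-Qz(1+\varphi_0)\bigr).
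\]
For $j\ge k$, we have $\varphi_j=-q^jz(1+\varphi_{j-k})$. These are polynomials in $(z,\varphi)$ that vanish at $z=0$ and are bounded on compact sets, uniformly in $j$. Also $\sum_j|g_{\alpha\beta j}|\le(-1;q)_\infty^2$. Hence, the bounds of Step 2 for $M$ hold locally uniformly, and
\[
 \tau(z/q)=T(z,\varphi)
\]
with $T$ entire on $\mathbb C^{k+1}$. At $z=0$ only the row $\alpha=0$ of $M$ survives, so
\begin{equation}\label{T0}
 T(0,\varphi)=1+K_0\sum_{j=0}^{k-1}g_{00j}\varphi_j,\qquad g_{000}=1.
\end{equation}
It follows that
\begin{equation}\label{V}
 v(z)=V(z,\varphi),\qquad V=\frac{T\cdot(T\circ\Phi^2)}{(T\circ\Phi)^2},
\end{equation}
with $V$ holomorphic near the origin. At $z=0$, the function $T\circ\Phi^n$ does not depend on the $\varphi_j$ with $j<n$. Therefore,
\begin{equation}\label{dV}
 V(0,0)=1,\qquad \frac{\partial V}{\partial\varphi_0}(0,0)=K_0.
\end{equation}
By \eqref{fdecay}, we have $\Phi^n(z,\varphi)\to0$, and so $\tau(z_n)\to1$. Since $f\sim\hat f$, the sequence $v(z_n)$ has an asymptotic power series, obtained by substituting $\hat f$ in \eqref{V}. This series must solve \eqref{Pk} formally, so it is
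\begin{equation}\label{vhatV}
 \hat v(z)=V\bigl(z,\hat f(z)-1,\ldots,\hat f(q^{k-1}z)-1\bigr).
\end{equation}

\emph{Step 4: the converse.} Consider the map
\[
 \Psi=\bigl(z,\ V-1,\ V\circ\Phi-1,\ \ldots,\ V\circ\Phi^{k-1}-1\bigr).
\]
At the origin, the derivatives of its last $k$ components with respect to $\varphi$ form a triangular matrix with diagonal entries $K_0$. Choose $\varepsilon\in(0,1)$ such that on the polydisc $P=\{|z|<\varepsilon/2,\ |\varphi_j|<\varepsilon\}$ we have $T\ne0$ and $|V|\le2$, and $\Psi$ is biholomorphic onto its image. Note that $\Phi(P)\subset P$. We claim that there is a $\delta>0$ with the following property.

\smallskip
$(*)$ \emph{Let $0<|z|<\delta$, and let $(v_n)_{n\ge0}$ satisfy \eqref{Pk} at $z_n$ for $n\ge k$, with $|v_n-1|<\delta$ for all $n\ge0$. Put $(z,\varphi)=\Psi^{-1}(z,v_0-1,\ldots,v_{k-1}-1)\in P$. Then $v_n=V(\Phi^n(z,\varphi))$ for all $n\ge0$.}
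\smallskip

Indeed, $\tilde v_n=V(\Phi^n(z,\varphi))$ also satisfies \eqref{Pk}, is bounded by $2$, and equals $v_n$ for $n<k$. Subtracting the two equations gives $\sup_n|v_n-\tilde v_n|\le C\delta\sup_n|v_n-\tilde v_n|$, with $C$ depending only on $k$. This proves $(*)$ for small $\delta$.

A bounded solution of \eqref{Pk} tends to $1$, so $(*)$ applies once the base point is moved far enough along the spiral. This provides $f$. It is unique because every orbit of $\Phi$ enters $P$, where $\Psi$ is injective.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thmUnique}]
We use the variable $\zeta=\ln(z\sqrt Q)=-\xi+\iunit\eta$ and put $H=-\ln Q$. Then $\Omega$ is the sector $|\eta|\le\xi$, and
\[
 f_E=C_Q\int_{-\infty}^\infty\frac{\expe^{-(s-\zeta)^2/(2H)}}{1+\expe^s}\intd s.
\]
For odd $j$, the function $e_j(\zeta)=\expe^{-(\zeta-\pi\iunit j)^2/(2H)}$ solves the homogeneous equation $d(z)=-zd(z/Q)$, and
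\begin{equation}\label{ej}
 |e_j(\zeta)|=\exp\frac{(\eta-\pi j)^2-\xi^2}{2H}.
\end{equation}
The inequality $|1/(1+\expe^s)-1|\le\expe^s$ gives $|f_E-1|\le\expe^{\pi^2/(2H)}|z|$ for $|\eta|\le\pi$. For $\pi<\eta\le\xi$, choose $m$ with $|\eta-2\pi m|\le\pi$. Iterating \eqref{EulerStokes}, we obtain
\[
 f_E(z)=f_E(z\expe^{-2\pi\iunit m})-2\pi\iunit C_Q\left(e_1+e_3+\cdots+e_{2m-1}\right)(\zeta).
\]
In each term $\pi j\le\eta\le\xi$, so $|e_j|\le\expe^{-\pi j\xi/(2H)}$ by \eqref{ej}. Negative $\eta$ is covered by complex conjugation. Hence, $f_E\to1$ uniformly in $\Omega$, and iterating \eqref{Euler} gives $f_E\sim\hat f$ in every sector. Since $T$ is entire, the stated properties of $v_E$ follow from \eqref{V} and \eqref{vhatV}.

Now let $v$ be another solution as in the theorem. For small $z\in\Omega$, define
\[
 (z,\varphi(z))=\Psi^{-1}\bigl(z,v(z)-1,\ldots,v(q^{k-1}z)-1\bigr).
\]
By $(*)$ and the injectivity of $\Psi$, we have $\Phi(z,\varphi(z))=(qz,\varphi(qz))$. Thus $f=1+\varphi_0$ is a bounded holomorphic solution of \eqref{Euler} that generates $v$. It remains to show that the bounded function $d=f-f_E$ vanishes.

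The quotient $d/e_1$ has period $H$ in $\zeta$. Every horizontal line meets its domain in a half-line, so it extends to an entire function. For large $|\eta|$, the segment $|\eta|\le\xi\le|\eta|+H$ lies in $\Omega$, and there \eqref{ej} gives $|d/e_1|\le\expe^{C|\eta|}$. The Fourier series of $d/e_1$ is therefore finite. Since $e_j/e_1$ is a constant multiple of $\expe^{\pi\iunit(j-1)\zeta/H}$, this means that $d=\sum_jd_je_j$ is a finite sum over odd $j$.

On the rays $\eta=\pm\xi$, we have $|e_j|=\exp((\pi^2j^2\mp2\pi j\xi)/(2H))$. If $d_j\ne0$ for some $j<0$, then the smallest such $j$ dominates on the upper ray and makes $d$ unbounded. If $d_j\ne0$ for some $j>0$, then the largest such $j$ does the same on the lower ray. Hence, $d=0$.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thmStokes}]
We extract coefficients from \eqref{vhatV} by the method of Bender \cite{Bender}. Put $\gamma_n=q^{-k\binom n2}$. By \eqref{dV}, the linear part of $V$ contributes $\gamma_n(K_0+\bigO(q^n))$ to $c_n$. The moduli of the Taylor coefficients of $V$ of total degree $m\ge2$ add up to at most $C^m$, and every argument of $V$ in \eqref{vhatV} is majorised by $\sum_{n\ge1}\gamma_nz^n$. There are $\binom{n-1}{m-1}$ ways to write $n=n_1+\cdots+n_m$ with $n_i\ge1$. For each of them, by convexity,
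\[
 \gamma_{n_1}\cdots\gamma_{n_m}\le\gamma_{n-m+1}\le\gamma_nq^{(m-1)n/2}.
\]
The nonlinear terms therefore contribute at most
\[
 \gamma_n\sum_{m=2}^nC^m\binom{n-1}{m-1}q^{(m-1)n/2}=C\gamma_n\left(\bigl(1+Cq^{n/2}\bigr)^{n-1}-1\right),
\]
and \eqref{late} follows.

When $z$ is replaced by $z\expe^{2\pi\iunit}$, the argument $\varphi_0$ of $V$ changes by \eqref{EulerStokes}. By \eqref{thetaprop}, the change in $\varphi_j$ is smaller by a factor $\bigO(|z|^{j/k})$. Thus \eqref{vStokes} follows from \eqref{dV}.

For \eqref{tauhat}, we use \eqref{DG} with the formal series $u_m=\sum_{\ell\ge0}w_\ell q^{m\ell}$ and call the result $\hat\tau_N$. The derivation of \eqref{bilinearN} was algebraic, so it applies to $\hat\tau_N$. The Cauchy--Binet formula gives
\[
 D_N(m)=\sum_{\ell_1>\cdots>\ell_N\ge0}\Delta(q^{\ell_1},\ldots,q^{\ell_N})^2\prod_{i=1}^Nw_{\ell_i}q^{m\ell_i}.
\]
Write $\ell_i=\mu_i+N-i$. The hook-content formula \cite[I.3, Example 1]{Macdonald} states that
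\[
 \frac{\Delta(q^{\ell_1},\ldots,q^{\ell_N})}{\Delta(q^{N-1},\ldots,1)}=\prod_{(i,j)\in\mu}q^{i-1}\frac{1-q^{N+j-i}}{1-q^{h_{ij}}}.
\]
For $m=k(N-1)+1$, the box $(i,j)$ multiplies the product of the weights by $-zq^{1-k(j-i)}/(1-q^{N+j-i})$. Hence,
\[
 \hat\tau_N(z)=\sum_{\mu_1'\le N}(-z)^{|\mu|}\prod_{(i,j)\in\mu}\frac{q^{2i-1-k(j-i)}(1-q^{N+j-i})}{(1-q^{h_{ij}})^2}.
\]
By \cite[I.1, Example 2]{Macdonald}, the sum of the hook lengths is
\begin{equation}\label{hooksum}
 h_\mu:=\sum_{(i,j)\in\mu}h_{ij}=\sum_{(i,j)\in\mu}(i+j-1).
\end{equation}
It follows that $\hat\tau_N\to\hat\tau$ coefficientwise. Thus $\hat\tau$ solves \eqref{bilinear}, and \eqref{vtau} turns it into the unique formal solution of \eqref{Pk}.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thmConnection}]
By \eqref{Fprod}, a constant multiple of $W_N$ is the limit as $p\to\infty$ of
\[
 W_{N,p}(y)=\frac{\prod_{-p<i\le0}(1-y/y_i)\prod_{0<i\le p}(1-y_i/y)}{(y;q)_N\,(q/y;q)_p},
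\]
locally uniformly in $\mathbb C^*$ away from the poles. Hence, $\mathcal H(W_{N,p},S_N)\to\tau_N(z)$. We apply Lemma \ref{lemExchange} with $S=S_N$, $S'=\{q,\ldots,q^p\}$ and $B=\{y_i:-p<i\le p\}$. The splittings of $B$ are $X=X_\mu\cap B$, $Y=Y_\mu\cap B$ with $\mu_1,\mu_1'\le p$. Thus
\begin{equation}\label{finite}
 \mathcal H(W_{N,p},S_N)=\Pi(S',S_N)\sum_{\mu_1,\mu_1'\le p}\frac{\prod_{y\in Y}(q/y;q)_p}{\Pi(X,Y)\prod_{x\in X}(x;q)_N}.
\end{equation}
Let $p\to\infty$ and then $N\to\infty$. The left-hand side tends to $\tau(z)$, the prefactor tends to $\prod(1-q^n)^n$, and each term tends to $Z_\mu(z)$. We only need a summable bound for the terms. Below, the positive constants $c$ and $C$ do not depend on $\mu$, $N$ or $p$. By \eqref{yi}, we have $cq^{i/r}\le|y_i|\le Cq^{i/r}$.

First, $|(y_i;q)_N|\ge a_i$, where $a_i=\prod_{n\ge0}\min(1,|1-q^ny_i|)$. Since $y_i\notin q^{\mathbb Z}$ and $y_{i+r}=qy_i$, both $\inf_ia_i$ and $\prod_{i>0}a_i$ are positive. At most $|\mu|$ elements of $X$ have a non-positive index, so
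\begin{equation}\label{est1}
 \prod_{x\in X}|(x;q)_N|\ge c^{1+|\mu|}.
\end{equation}

Secondly, $|(q/y_m;q)_p|\le(-q/|y_m|;q)_\infty$. The product of these bounds over $m\le0$ converges. For $m\ge1$ the bound is at most $C^mq^{-m^2/(2r^2)}$, because $m\mapsto m+r$ multiplies it by $1+1/|y_m|$. The positive indices in $Y$ have the form $m=\mu_j'-j+1\le\mu_j'$. They satisfy $\sum m\le|\mu|$ and, by \eqref{hooksum}, $\sum m^2\le\sum_{(i,j)\in\mu}(2i-1)\le2h_\mu$. Hence,
\begin{equation}\label{est2}
 \prod_{y\in Y}|(q/y;q)_p|\le C^{1+|\mu|}q^{-h_\mu/r^2}.
\end{equation}

Thirdly, for $d\ge1$ put $\nu_d=\min(1,\min_n|1-y_{n+d}/y_n|)$. The zeros are simple, so $\nu_d>0$, and $\nu_d=1-\bigO(q^{d/r})$. Consider the pairs $(y_m,y_n)\in X_\mu\times Y_\mu$. Those with $m<n$ correspond to the boxes of $\mu$, with $n-m$ equal to the hook length. They all lie in $X\times Y$, and for each of them
\[
 |1-y_m/y_n|\ge\nu_{n-m}|y_m/y_n|\ge cq^{-(n-m)/r}.
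\]
For the other pairs, let the index increase through a residue class modulo $d$. We start in $Y_\mu$ and finish in $X_\mu$, so there is one more change from $Y_\mu$ to $X_\mu$ than back. The number of pairs with $m-n=d$ is therefore $d$ plus the number of hooks of length $d$. Each contributes a factor of modulus at least $\nu_d$. Since $\nu_d\le1$ and $\prod_d\nu_d^d>0$, we obtain
\begin{equation}\label{est3}
 |\Pi(X,Y)|\ge c^{1+|\mu|}q^{-h_\mu/r}.
\end{equation}

By \eqref{est1}--\eqref{est3}, the terms in \eqref{finite} are at most $C^{1+|\mu|}q^{kh_\mu/r^2}$ in modulus. At most $t^2$ boxes have $i+j-1\le t$. Taking $t^2=|\mu|/2$ in \eqref{hooksum} gives $h_\mu\ge(|\mu|/2)^{3/2}$. There are at most $2^n$ partitions of $n$, so the bound is summable, and \eqref{connection} follows by dominated convergence.
\end{proof}

\begin{proof}[Proof for Corollary \ref{corInfinity}]
Apart from the change in $\Pi(X,Y)$, moving a zero $y$ from $X$ to $Y$ multiplies a term of \eqref{connection} by $(y,q/y;q)_\infty=\theta_q(-y)/(q;q)_\infty$. Therefore,
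\begin{equation}\label{ratios}
 \frac{Z_\mu(z)}{Z_\emptyset(z)}=\frac{\Pi(X_\emptyset,Y_\emptyset)}{\Pi(X_\mu,Y_\mu)}\prod_{i\ge1}\frac{\theta_q(-y_i)}{\theta_q(-y_{i-\mu_i})},\qquad
 \frac{Z_\emptyset(z_n)}{Z_\emptyset(z_{n-1})}=\frac{\omega_n}{(q;q)_\infty}.
\end{equation}
Replacing $z$ by $q^{-r}z$ divides every $y_i$ by $q$. By \eqref{thetaprop}, this multiplies the first quotient by $\prod_iy_i/y_{i-\mu_i}$, which has modulus at most $|y_1/y_0|<1$ when $\mu\ne\emptyset$. Since \eqref{connection} converges absolutely,
\[
 \sum_\mu Z_\mu(q^{-rm}z)=Z_\emptyset(q^{-rm}z)\left(1+\bigO(|y_1/y_0|^m)\right),\qquad m\to+\infty.
\]
We apply this at $r$ consecutive base points, and combine \eqref{vtau} with the second quotient in \eqref{ratios}. This proves \eqref{vinfinity}. It also shows that $\tau(z_n)\ne0$ for all large negative $n$.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thmqPI}]
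For $f=f_\lambda$ and $1<|y|<1/q$, the first series in \eqref{F} factorises:
\begin{equation}\label{Flambda}
 F(y)=\sum_{n\in\mathbb Z}\frac{y^{-n}}{1+q^n\lambda}\sum_{j\in\mathbb Z}\frac{y^j}{\theta_q(q^j\lambda/z)}
 =\frac{(q;q)_\infty^3\,\theta_q(\lambda/y)}{\theta_q(\lambda)\,\theta_q(-1/y)}\cdot\frac{\theta_q(\lambda y/z)}{\theta_q(\lambda/z)}.
\end{equation}
The first sum is Kronecker's, see \cite[Lemma 2.1]{MOD1}, and the second follows from \eqref{thetaprop}. The zeros are $-\lambda q^{\mathbb Z}$ and $-(z/\lambda)q^{\mathbb Z}$. By \eqref{Fres} and \eqref{Fprod}, the zeros of $F$ determine $f$. An arbitrary $f$ therefore equals $f_\lambda$ with $\lambda=-y_0$, and (i) follows from Theorem \ref{thmResum}.

For $q<|\sigma|<1$, the ordering \eqref{yi} is $y_{-1}=-z/\lambda$, $y_0=-\lambda$, $y_1=-qz/\lambda$. Then
\[
 \omega_{-2m}=\theta_q(q^{-m}\lambda)\frac{(\sigma;q)_\infty}{(q/\sigma;q)_\infty},\qquad
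 \omega_{1-2m}=\theta_q(q^{1-m}z/\lambda)\frac{(q/\sigma;q)_\infty}{(\sigma;q)_\infty},
\]
and (ii) follows from \eqref{vinfinity} and \eqref{thetaprop}.

Now let $z>0$ and $\sqrt{qz}<\lambda<\sqrt z$. By \eqref{Flambda}, the series $\sum_mu_mx^{-m}$ is a positive multiple of $\theta_q(\lambda/x)\theta_q(\lambda x/z)/(1/x;q)_\infty$ for $|x|>1$. This is a convergent product of factors $1+ax^{\pm1}$ and $(1-a/x)^{-1}$ with $a>0$. The Toeplitz matrix of each factor has non-negative minors, and by the Cauchy--Binet formula so has that of the product; see \cite[Chapter 8]{Karlin}. Reversing the columns gives $(-1)^{\binom N2}D_N(m)\ge0$. Since $G_N(m)$ has the sign $(-1)^{\binom N2}$, it follows that $t_n=\tau(z_n)\ge0$ for all $n$.

Equation \eqref{bilinear} reads $t_n^2=t_{n+1}t_{n-1}+z_nt_{n+2}t_{n-2}$. Suppose that some $t_n$ vanishes, and take the largest such $n$. Then $t_{n-1}=t_{n-2}=0$, and the equations centred at $n-3,n-4,\ldots$ show that all earlier terms vanish. This contradicts the last sentence of the previous proof. Hence, all $t_n$ are positive, and the same equation gives $0<v_\lambda(z_n)<1$.

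Finally, we cut the integrals in \eqref{Laplace} at the points $q^n$, as in \cite[(1.5), (1.6)]{MOD1}. This shows that $f_E(z)$ and $f_\theta(z)$ are averages of $f_\lambda(z)$ over $q\le\lambda\le1$, with positive densities. The continuous real function $\lambda\mapsto f_\lambda(z)$ is invariant under $\lambda\mapsto q\lambda$ and $\lambda\mapsto z/\lambda$. It is injective on $[\sqrt{qz},\sqrt z]$, because $f(z)$ determines the zeros of $F$. It is therefore strictly monotone there, and each average is attained at exactly one interior point. As $f(z)$ determines $f$ on the spiral, this proves (iii).
\end{proof}

\end{document}
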